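\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\BS}{\textsc{BosonSampling}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\sloppy
\title{Blind delegation of quantum sampling by a classical client\\
collapses the polynomial hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a classical client have a server run a quantum computation, while revealing nothing about it except its size? Aaronson, Cojocaru, Gheorghiu and Kashefi showed that an information-theoretically secure protocol of this kind for exact \BS{} would give circuits of size $2^{n-\Omega(n/\log n)}$, with an $\cl{NP^{NP}}$ oracle, for the $n\times n$ permanent. A collapse of the polynomial hierarchy was known to follow only for one-round protocols in which the server's reply has logarithmic length.

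We first show that such a protocol, with any polynomial number of rounds and bits, gives nondeterministic circuits of \emph{polynomial} size for the permanent. It therefore implies $\cl{P^{\#P}}\subset\cl{NP/poly}$ and a collapse of the hierarchy at the third level. The same holds for IQP and one-clean-qubit sampling.

We then relax the requirements on the protocol. For every $\alpha<1$, the collapse still follows if, on inputs of length $N$, the protocol leaks $N^\alpha$ bits and the client performs $N^\alpha$ elementary quantum operations. Polynomial multiplicative error and exponentially small additive error are also allowed. The condition $\alpha<1$ cannot be weakened. The proofs combine a direct product lemma for nondeterministic circuits with an encoding of the sum of $k$ permanents in a single amplitude, at a normalisation cost of only $2^{-o(k)}$.
\end{abstract}

\section{Introduction}

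A client who hands a computation to a more powerful server will often want to keep the input private. For quantum servers there are two known ways to achieve this. If the client has a small quantum device, the input can be hidden information-theoretically. This was first shown by Childs \cite{childs}, and in the Universal Blind Quantum Computation (UBQC) protocol of Broadbent, Fitzsimons and Kashefi \cite{bfk} the device only has to prepare single qubits, in number at least proportional to the size of the circuit. If the client is entirely classical, the input can be hidden under cryptographic assumptions, as shown by Mahadev \cite{mahadev}.

Aaronson, Cojocaru, Gheorghiu and Kashefi \cite{acgk} gave evidence that a classical client cannot have information-theoretic security. For decision problems their evidence is an oracle separation. For sampling problems it rests on a nearly tight exponential lower bound, which they conjecture, for oracle circuits computing the permanent. By comparison, the impossibility of exact quantum sampling \emph{without} a server needs only the assumption that the polynomial hierarchy is infinite \cite{aa,bjs}.

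We address two questions that arise from their work:
\begin{itemize}
\item[\textbf{(1)}] Does blind delegation of quantum sampling by a classical client imply a collapse of the polynomial hierarchy?
\item[\textbf{(2)}] Does delegation become possible if the server may learn part of the input, or if the client may use a few qubits?
\end{itemize}
The answer to the first question is yes. The answer to the second is no, unless the hierarchy collapses: either the leakage or the client's quantum work has to be nearly linear in the length of the input.

\subsection{Main results}

As in \cite{acgk}, the starting point is the \emph{generalised encryption scheme} (GES) of Abadi, Feigenbaum and Kilian \cite{afk}. A polynomial-time classical client holding $x$ exchanges polynomially many messages with an unbounded server, and the distribution of these messages may depend on $|x|$ only. In a GES for a sampling problem, the client ends up with a sample from the distribution specified by $x$. We consider three problems: \BS{} \cite{aa}, IQP sampling \cite{bjs}, and sampling the single output bit of a one-clean-qubit (DQC1) circuit \cite{kl}. Definitions and conventions are in Section~\ref{sec:prelim}.

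\subsubsection{Generalised encryption schemes for sampling problems}

Write $\cM_n=\{-1,0,1\}^{n\times n}$. A nondeterministic circuit \emph{computes the permanent} on $\cM_n$ if it accepts a pair $(X,v)$, with $X\in\cM_n$, exactly when $v=\Per(X)$.

\begin{theorem}\label{thm:ges}
If exact \BS, exact IQP sampling or exact DQC1 sampling has a GES, then the permanent on $\cM_n$ is computed by nondeterministic circuits of size $\poly(n)$. Consequently $\cl{P^{\#P}}\subset\cl{NP/poly}\cap\cl{coNP/poly}$, and $\cl{PH}=\Sigma_3^{\cl P}$.
\end{theorem}

Under the same hypothesis on \BS, Theorem~2 of \cite{acgk} gives circuits of size $2^{n-\Omega(n/\log n)}$ with an $\cl{NP^{NP}}$ oracle. An $\cl{NP}$ oracle can find the value that our circuit accepts, so Theorem~\ref{thm:ges} makes the size polynomial and also lowers the oracle by one level.

Let us explain the obstacle. A transcript of a GES acts as \emph{randomised} advice. Hardness proofs for exact sampling look at one outcome of exponentially small probability, and randomised advice can produce such an outcome for a trivial reason: once in a while, the advice happens to contain the answer for the input at hand. No fixed transcript need be useful for more than an exponentially small fraction of the inputs.

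We show that an exponentially small fraction is enough, if the exponent is small compared with the number of hard problems in the input. We pack $k=\poly(n)$ matrices into one sampling instance, so that one amplitude is proportional to $\sum_i\Per(X_i)-u$ for an integer $u$ of our choice. For \BS{} this takes only $O(n\sqrt k)$ photons, and the constant of proportionality is $2^{-o(k)}$. Some transcript must then be useful for a $2^{-o(k)}$ fraction of all $k$-tuples. A direct product lemma turns this into a circuit that works for every single matrix.

\subsubsection{Schemes with leakage and error}

Let $N=|x|$. Informally, a protocol has \emph{leakage} $(L,\delta)$ if it reveals at most $L$ bits about $x$, except with probability $\delta$. It has \emph{error} $(K,\delta)$ if every output probability is correct up to a factor $K$ and an additive term $\delta$ (see Definition~\ref{def:protocol}). Call a pair of constants $(\alpha,\beta)$ \emph{admissible} if $0<\alpha<1$ and
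\[
\beta>0\quad\text{for DQC1},\qquad\qquad \beta>\alpha/2\quad\text{for \BS{} and IQP}.
\]
For each of the three problems, every $\alpha\in(0,1)$ occurs in an admissible pair, and so does every $\beta>0$.

\begin{theorem}\label{thm:leak}
Fix one of the three problems and an admissible pair $(\alpha,\beta)$. If the problem has a classical-client protocol with leakage $(N^\alpha,2^{-N^\beta})$ and error $(\poly(N),2^{-N^\beta})$, then the conclusions of Theorem~\ref{thm:ges} hold.
\end{theorem}

Sending $x$ in the clear is an exact protocol with leakage $(N,0)$, so the range of $\alpha$ is the best possible.

\subsubsection{Schemes with a limited quantum client}

Aaronson et al.\ asked whether a logarithmic or polylogarithmic amount of quantum communication could suffice for blind delegation. We answer the sampling version of this question for clients like that of UBQC, and more generally for any client whose quantum work is small. An \emph{elementary quantum operation} creates, measures, sends or receives one qubit, or applies one gate from a fixed finite set.

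\begin{theorem}\label{thm:quantum}
Theorem~\ref{thm:leak} remains true if the client may also perform $N^\alpha$ elementary quantum operations, at any points in the protocol. The leakage bound is required only for the classical messages.
\end{theorem}

With $O(N)$ operations the client can run an IQP or DQC1 circuit without any server, so the range of $\alpha$ is again the best possible.

The theorem can be rephrased in terms of a security parameter $\kappa$. Consider a protocol for sampling from general quantum circuits which is correct and blind up to statistical distance $2^{-\kappa}$. Suppose its client uses $\poly(N,\kappa)$ time and $N^{1-\epsilon}\poly(\kappa)$ elementary quantum operations, for some $\epsilon>0$. Restricting to DQC1 circuits and taking $\kappa=\lceil N^\beta\rceil$ for a small $\beta$, we find that the hierarchy collapses.

\subsection{Related work}

Abadi et al.\ \cite{afk} proved that languages with a GES lie in $\cl{NP/poly}\cap\cl{coNP/poly}$, by using a transcript as advice and the client's secret as a witness. Mu and Vasudevan \cite{mv} prove the same containment for instance-hiding interactive proofs. Our Lemma~\ref{lem:circuit} adapts the argument of \cite{afk} to rare outcomes and to leakage.

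The closest results to Theorem~\ref{thm:ges} are those of \cite{acgk} and of Morimae, Nishimura, Takeuchi and Tani \cite{mntt}. Following earlier work on decision problems \cite{mk}, the latter obtain a third-level collapse for one-round protocols in which the server returns one bit, or logarithmically many. Their blindness condition is weaker than that of a GES, and they require correctness for every key. They leave longer replies and further rounds open, noting that for longer replies their argument only reaches a class containing all languages. They also record that a collapse claimed in an early version of \cite{acgk} had a faulty proof. The revised version of \cite{acgk} poses the collapse as an open problem. Aaronson, Buhrman and Kretschmer \cite{abk} showed that, for sampling, randomised advice is strictly stronger than deterministic advice, so there is no general way to fix the transcript.

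As for Theorem~\ref{thm:quantum}, Mantri, P\'erez-Delgado and Fitzsimons \cite{mpf} bound the number of gates that can be hidden per transmitted qubit for several types of client. Poshtvan et al.\ \cite{sbqc} give a superlogarithmic lower bound on quantum communication for protocols modelled on UBQC. Zhang \cite{zhang} makes the client's quantum work independent of the circuit size by using a random oracle, and lists the information-theoretic case as unknown.

Our direct product lemma belongs to the line of work on instance compression by Fortnow and Santhanam \cite{fs}, Drucker \cite{drucker1} and Dell \cite{dell}, and on nondeterministic direct product reductions by Drucker \cite{drucker2}. The plan of combining an entropy bound on a typical coordinate with the minimax theorem is Drucker's. Conditioning on a planted solution is a known device, used for instance in \cite{mnsz}. We need a version for exponentially small acceptance probabilities with a constant ratio between the two cases, and we prove it in full. Square-root savings from arranging data in a table are familiar in kernelisation \cite{dm} and circuit synthesis \cite{bpp,lks}, and cancellation gadgets for the permanent go back to Valiant \cite{valiant}.

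\subsection{Future work}

Our results concern sampling. They do not improve the bounds of \cite{acgk} for decision problems, where even $\cl{BQP}=\cl{P}$ is not known to collapse the hierarchy.

We also need the additive errors to be exponentially small. A client who ignores the server leaks nothing, so handling inverse-polynomial sampling error would settle the open problem of basing approximate sampling hardness on $\cl{PH}$ alone. An intermediate question is whether one can rule out exact protocols whose blindness fails with negligible probability. Finally, can the condition $\beta>\alpha/2$ be removed for \BS{} and IQP?

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We write $[k]=\{1,\dots,k\}$ and $(t)_+=\max(t,0)$. For a Boolean function $f$, we let $\bias(f)$ be the average of $(-1)^{f}$ over all inputs.

\subsection{Complexity theory}

A \emph{nondeterministic circuit} has ordinary inputs and witness inputs, and accepts $x$ if some witness makes it output $1$. Its size includes its inputs. Polynomial-size families of such circuits define $\cl{NP/poly}$. A conjunction or a majority of nondeterministic circuits is again a nondeterministic circuit, since both operations are monotone.

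We use Valiant's theorem that the permanent of $0/1$ matrices is $\cl{\#P}$-hard under Turing reductions \cite{valiant}, and Yap's theorem that $\cl{coNP}\subset\cl{NP/poly}$ implies $\cl{PH}=\Sigma_3^{\cl P}$ \cite{yap}. We also use the set lower bound protocol. The following is its standard non-uniform form, obtained by reducing the error and fixing the public coins.

\begin{theorem}[Goldwasser and Sipser \cite{gs}]\label{thm:gs}
Let $C$ be a nondeterministic circuit on pairs $(x,b)$, let $c(x)$ be the number of $b$ such that $C$ accepts $(x,b)$, and let $\theta>0$. There is a nondeterministic circuit, of size polynomial in that of $C$, which accepts every $x$ with $c(x)\ge\theta/2$ and rejects every $x$ with $c(x)\le\theta/4$.
\end{theorem}

\subsection{Sampling problems}

A sampling problem assigns a distribution $\cD_x$ to each instance $x$. In each of our problems we single out one \emph{distinguished outcome}, and write $p(x)$ for its probability.

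\begin{itemize}
\item \BS. The instance is an $m\times w$ matrix $A$ with orthonormal columns, describing $w$ photons in $m$ modes. We only need real entries that are dyadic rationals. The outcome $(s_1,\dots,s_m)$, with $\sum_i s_i=w$, has probability $|\Per(A')|^2/\prod_i s_i!$, where $A'$ consists of $s_i$ copies of row $i$ for each $i$ \cite{aa}. The distinguished outcome has one photon in each of the first $w$ modes. Thus $p(x)$ is the squared permanent of the top $w\times w$ block.

\item IQP. The instance is a circuit $\cl H^{\otimes w}U\cl H^{\otimes w}$, where $U$ consists of $\cl Z$, $\cl{CZ}$ and $\cl{CCZ}$ gates. It is applied to $\ket{0^w}$ and all qubits are measured. The gates correspond to the monomials of a polynomial $f$ of degree at most $3$ over $\mathbb F_2$. The distinguished outcome is $0^w$, and $p(x)=\bias(f)^2$.

\item DQC1. The instance is a circuit of $\cl H$, $\cl X$, $\cl{CNOT}$ and Toffoli gates. The first qubit starts in $\ket0$, the others are maximally mixed, and only the first is measured. The distinguished outcome is $1$.
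\end{itemize}

An instance is written as its dimensions in unary, followed by the list of its gates or non-zero matrix entries. It may be padded with blanks to any greater length. The exponents in Theorems~\ref{thm:leak} and~\ref{thm:quantum} refer to this encoding. Theorem~\ref{thm:ges} holds for any encoding into which this one can be converted in polynomial time.

\subsection{Generalised encryption schemes and leakage}

\begin{definition}\label{def:protocol}
A \emph{classical-client protocol} consists of a probabilistic polynomial-time client, which receives an instance $x$, and a server, which receives $N=|x|$. They exchange $\poly(N)$ bits, called the \emph{transcript}. Each message of the server is drawn from an arbitrary distribution determined by $N$ and the earlier messages. Let $\mu_x$ be the distribution of the transcript and $\cD'_x$ that of the client's output.
\begin{itemize}
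\item The protocol has \emph{error} $(K,\delta)$ if, for all instances $x$ of length $N$ and all outcomes $y$,
\[
\cD_x(y)/K-\delta\ \le\ \cD'_x(y)\ \le\ K\cD_x(y)+\delta .
\]
\item The protocol has \emph{leakage} $(L,\delta)$ if there is a distribution $\mu$ on transcripts, depending only on $N$, such that for all instances $x$ of length $N$,
\[
\sum_\tau\big(\mu_x(\tau)-2^L\mu(\tau)\big)_+\ \le\ \delta .
\]
\end{itemize}
Here $K\ge1$, $L\ge 0$ and $\delta\ge0$ are functions of $N$, and the conditions are imposed for all large $N$.
\end{definition}

Leakage $(0,\delta)$ says that every $\mu_x$ is within statistical distance $\delta$ of $\mu$. For $\delta=0$, the least valid $L$ is the maximal leakage of \cite{iwk}. In particular, a transcript that can be simulated from an $L$-bit function of $x$ has leakage $(L,0)$. Nothing is required when the server deviates from the protocol.

A \emph{GES} for an exact sampling problem has error $(1,0)$ and leakage $(0,0)$, with one extra freedom. Its client starts by repeating a key generation procedure until it succeeds, and each attempt succeeds with probability more than $1/2$. We take each attempt to run in worst-case polynomial time.\footnote{The definition in \cite{acgk} says expected polynomial time, but the passage there from a GES to a $\cl{BPP^{NP}/rpoly}$ sampler treats key generation as polynomially bounded, as does \cite{mntt}. Arguments based on rare outcomes, including the usual ones without a server, need such a bound: an expected polynomial-time algorithm can spend exponential time on an exponentially rare branch.}

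The next lemma is our only use of blindness. Write $p'(x)$ for the probability that the client outputs the distinguished outcome.

\begin{lemma}\label{lem:circuit}
Suppose a classical-client protocol has leakage $(L,\delta)$. For each large $N$ there is a distribution over nondeterministic circuits $V$ of size $\poly(N)$ such that, for every instance $x$ of length $N$,
\[
\tfrac14\,2^{-L}\big(p'(x)-\delta\big)\ \le\ \Pr_V[V\text{ accepts }x]\ \le\ 2^{-L}p'(x).
\]
\end{lemma}

\begin{proof}
Let the client use $\ell=\poly(N)$ coins. Call $\omega\in\bits^\ell$ \emph{consistent} with $(x,\tau)$ if the client, run on $x$ with coins $\omega$ and given the server's messages in $\tau$, produces exactly the transcript $\tau$. Let $\nu(\tau)$ be the product of the conditional probabilities of the server's messages in $\tau$. It does not depend on $x$. The pair $(\omega,\tau)$ occurs with probability $2^{-\ell}\nu(\tau)$ if $\omega$ is consistent, and with probability $0$ otherwise.

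Let $R=R(x,\tau)$ be the set of consistent $\omega$ that lead to the distinguished outcome. Membership in $R$ can be decided in polynomial time. Setting $J(\tau)=2^{-\ell}\nu(\tau)|R|$, we have $J(\tau)\le\mu_x(\tau)$ and $\sum_\tau J(\tau)=p'(x)$.

To draw $V$, first draw $\tau$ from $\mu$. If $\nu(\tau)=0$, let $V$ reject everything. Otherwise put
\[
b=2^{\ell+L}\mu(\tau)/\nu(\tau),\qquad j=\max(0,\lceil\log b\rceil),
\]
and draw a uniformly random affine map $h:\mathbb F_2^\ell\to\mathbb F_2^j$. The circuit accepts $x$ if some $\omega\in R(x,\tau)$ has $h(\omega)=0$. The zero set of $h$ is either empty or defined by at most $\ell$ equations, so $V$ has polynomial size however large $j$ is.

Fix $x$ and $\tau$, and let $\pi(\tau)$ be the probability over $h$ that $V$ accepts $x$. We claim that
\begin{equation}\label{eq:hash}
\tfrac14\min(|R|/b,\,1)\ \le\ \pi(\tau)\ \le\ |R|/b .
\end{equation}
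The upper bound is a union bound, as $2^j\ge b$. If $j=0$, the lower bound holds because $V$ accepts whenever $R$ is non-empty. If $j>0$, then $2^j<2b$. Choose $R'\subseteq R$ of size $\min(|R|,2^j)$ and let $t=|R'|2^{-j}\le1$. The events $h(\omega)=0$ are pairwise independent, so inclusion--exclusion gives $\pi(\tau)\ge t-t^2/2\ge t/2$. Since $t\ge\frac12\min(|R|/b,1)$, this proves \eqref{eq:hash}.

Now $|R|/b=J(\tau)/(2^L\mu(\tau))$. Multiplying \eqref{eq:hash} by $\mu(\tau)$ gives
\[
\tfrac14\,2^{-L}\min\big(J(\tau),2^L\mu(\tau)\big)\ \le\ \mu(\tau)\pi(\tau)\ \le\ 2^{-L}J(\tau).
\]
This also holds, with $\pi(\tau)=0$, when $\mu(\tau)=0$ or $\nu(\tau)=0$. The minimum on the left is at least $J(\tau)-(\mu_x(\tau)-2^L\mu(\tau))_+$. Summing over $\tau$ proves the lemma.
\end{proof}

\section{A direct product lemma for nondeterministic circuits}\label{sec:product}

Suppose a random circuit accepts any $k$-tuple of good strings with tiny probability, and that one bad entry lowers this probability by a constant factor. We show that single good and bad strings can then be told apart in the worst case.

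\begin{lemma}\label{lem:product}
Let $Y,Z\subseteq\bits^s$ and let $\gamma\ge2^{-k/100}$. Let $V$ be a random nondeterministic circuit of size at most $S$ on $k$-tuples of $s$-bit strings. Suppose that:
\begin{enumerate}
\item[(i)] every tuple in $Y^k$ is accepted with probability at least $\gamma$;
\item[(ii)] every tuple with one entry in $Z$ and the other entries in $Y$ is accepted with probability at most $\gamma/50$.
\end{enumerate}
Then some nondeterministic circuit of size $\poly(S,k,s)$ accepts all of $Y$ and rejects all of $Z$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Z$ are non-empty. A \emph{test} consists of a circuit in the support of $V$, a position $i\in[k]$, two candidates $a_j^0,a_j^1\in Y$ for each position $j\ne i$, and an integer $1\le\theta\le2^{k-1}$. Given $x\in\bits^s$, form $2^{k-1}$ tuples by placing $x$ in position $i$ and one of the two candidates in every other position. Let $c_i(x)$ be the number of these choices that the circuit accepts. We call $x$ \emph{high} if $c_i(x)\ge\theta/2$, and \emph{low} if $c_i(x)\le\theta/4$.

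We first show that, for any distributions $P_Y$ on $Y$ and $P_Z$ on $Z$, some test satisfies
\begin{equation}\label{eq:weak}
\Pr_{y\sim P_Y}[y\text{ is not high}]+\Pr_{z\sim P_Z}[z\text{ is not low}]\ \le\ \tfrac14 .
\end{equation}

\emph{A random test.} Draw the following independently: the circuit $V$, a uniform $i\in[k]$, strings $a_j^0,a_j^1\sim P_Y$ for all $j\in[k]$, and $z\sim P_Z$. This defines a count $c_j$ as above for every position $j$. Let
\[
W=\big\{b\in\bits^k:\ V\text{ accepts }(a_1^{b_1},\dots,a_k^{b_k})\big\},
\]
and let $E$ be the event $0^k\in W$. By (i), $\Pr[E]\ge\gamma$. We condition on $E$, and take the test given by $V$, $i$, the candidates outside position $i$, and $\theta=c_i(a_i^0)$. Note that $\theta\ge1$ on $E$.

Neither $E$ nor the test depends on $a_i^1$ or $z$. Given $E$ and the test, these two strings therefore still have distributions $P_Y$ and $P_Z$. So \eqref{eq:weak} follows by averaging once we prove
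\begin{equation}\label{eq:two}
\Pr[a_i^1\text{ is not high}\mid E]\le0.13,\qquad \Pr[z\text{ is not low}\mid E]\le0.08 .
\end{equation}

\emph{The first bound.} Exchanging $a_j^0$ with $a_j^1$, in any fixed set of positions, preserves the unconditioned distribution and translates $W$ by the indicator vector of that set. Hence $\Pr[b\in W\text{ and }|W|=m]$ is the same for all $b$, and so
\[
\Pr[E\text{ and }|W|=m]=m2^{-k}\Pr[|W|=m].
\]
It follows that $\Ex\big[2^k/|W|\ \big|\ E\big]=\Pr[W\neq\emptyset]/\Pr[E]\le1/\gamma$. By Jensen's inequality,
\begin{equation}\label{eq:deficit}
\Ex\big[k-\log|W|\ \big|\ E\big]\ \le\ \log(1/\gamma)\ \le\ k/100 .
\end{equation}
For non-empty $W$, the fraction of $b\in W$ with $b_j=1$ is
\[
q_j=\frac{c_j(a_j^1)}{c_j(a_j^0)+c_j(a_j^1)} .
\]
Let $H_2$ be the binary entropy function. Subadditivity of entropy, applied to a uniform element of $W$, gives $\sum_j(1-H_2(q_j))\le k-\log|W|$. If $c_j(a_j^1)<c_j(a_j^0)/2$, then $q_j<1/3$ and $1-H_2(q_j)>5/3-\log3>1/13$. So at most $13(k-\log|W|)$ positions $j$ have this property. As $i$ is uniform and independent of everything else, \eqref{eq:deficit} gives the first bound in \eqref{eq:two}.

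\emph{The second bound.} Let $F$ be the event $c_i(z)>\theta/4$. For fixed $i$, exchanges in positions other than $i$ leave $\theta$ and $F$ unchanged. They act transitively on the $2^{k-1}$ strings $b$ with $b_i=0$, of which exactly $\theta$ lie in $W$. Therefore
\[
\Pr[F\text{ and }E]=\frac{\Ex[\mathbf 1_F\,\theta]}{2^{k-1}}\ \le\ \frac{4\,\Ex[c_i(z)]}{2^{k-1}}\ \le\ \frac{4\gamma}{50},
\]
where the last step uses (ii). Dividing by $\Pr[E]\ge\gamma$ gives the second bound, and \eqref{eq:weak} is proved.

\emph{From distributions to all strings.} Consider the finite zero-sum game in which one player picks a test and the other picks $(y,z)\in Y\times Z$. The first player loses $\mathbf 1[y\text{ is not high}]+\mathbf 1[z\text{ is not low}]$. The expected loss of a test depends only on the two marginals of the opponent's strategy. By \eqref{eq:weak} and the minimax theorem, some distribution on tests has expected loss at most $1/4$ against every pair. Under it, each $y\in Y$ is high, and each $z\in Z$ is low, with probability at least $3/4$.

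By Hoeffding's inequality and a union bound, there is a list of $O(s)$ tests such that each $y\in Y$ is high for more than half of them, and each $z\in Z$ is low for more than half of them. For each test, Theorem~\ref{thm:gs} gives a nondeterministic circuit of size $\poly(S,k,s)$ that accepts the high strings and rejects the low ones. The majority of these circuits is the circuit we want.
\end{proof}

\section{Packing permanents into sampling instances}\label{sec:pack}

Lemma~\ref{lem:product} needs an event that involves $k$ matrices and has probability at least $2^{-k/100}$. The usual postselection reductions lose a constant factor for every gate, which is far too much. We now give more economical ones.

Throughout this section $n\ge2$ and $1\le k\le2^n$. We are given $X_1,\dots,X_k\in\cM_n$ and an integer $u$ with $|u|\le M$, where $M=(k+2)\,n!\le2^{n^2}$. Their \emph{discrepancy} is
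\[
d=\sum_{i=1}^k\Per(X_i)-u .
\]

\begin{definition}\label{def:pack}
A sampling problem \emph{packs permanents with exponent} $\eta$ if there are a constant $c$, numbers $\lambda=\lambda(n,k)\ge2^{-k^\eta n^c}$, and a polynomial-time algorithm that maps $(X_1,\dots,X_k,u)$ to an instance $x$ with
\[
|x|\le kn^c\qquad\text{and}\qquad \lambda d^2/2\ \le\ p(x)\ \le\ \lambda d^2 .
\]
\end{definition}

All three constructions use the same table. Let $r=O(\sqrt k)$ be the least power of two with $r^2\ge k+1$. Fill an $r\times r$ table of $n\times n$ matrices $X_{ab}$ with $X_1,\dots,X_k$, the matrix $\mathrm{diag}(-u,1,\dots,1)$, and zero matrices. Then $\sum_{a,b}\Per(X_{ab})=d$.

\subsection{\BS}

We view the table as one $rn\times rn$ matrix $G$. The following gadget will force a permanent to use exactly one block of columns of $G$. Its transpose will do the same for the rows.

\begin{lemma}\label{lem:selector}
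One can construct in polynomial time matrices $S_1$ and $S_2$ over $\{-1,0,1\}$, of dimensions $2rn\times rn$ and $2rn\times(rn+n)$, with the following property. Index the columns of $S_1$ by $[r]\times[n]$, and delete a set $C$ of $n$ of them from $[\,S_1\ S_2\,]$. The remaining square matrix has permanent $(-1)^n2^{rn}$ if $C=\{b\}\times[n]$ for some $b$, and has permanent $0$ otherwise.
\end{lemma}

\begin{proof}
We give each column a variable and describe each row by a linear form. The permanent of the square matrix formed by a set of columns is the coefficient, in the product of all the forms, of the product of those columns' variables. We may therefore compute modulo the squares of the variables.

The columns of $S_1$ are $y_{b,j}$, and those of $S_2$ are $g_{b,j}$ and $z_j$. Here $b\in[r]$, and $j\in[n]$ is read modulo $n$. For each pair $(b,j)$ there are two rows,
\[
(y_{b,j}+g_{b,j})\pm(z_j+g_{b,j-1}).
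\]
The four variables are distinct because $n\ge2$. The product of the two rows is
\[
(y_{b,j}+g_{b,j})^2-(z_j+g_{b,j-1})^2\ \equiv\ 2\,(y_{b,j}\,g_{b,j}-z_j\,g_{b,j-1}).
\]
Fix $b$ and expand the product of these binomials over $j$. Choosing the first term at $j$ and the second at $j+1$ produces $g_{b,j}^2\equiv0$. Since the positions form a cycle, only the two constant choices survive. The product is thus
\[
2^n\Big(\prod_j g_{b,j}\Big)\big(Y_b+(-1)^nZ\big),\qquad\text{where } Y_b=\prod_jy_{b,j},\quad Z=\prod_jz_j .
\]
Multiplying over $b$ and using $Z^2\equiv0$, we obtain
\[
2^{rn}\Big(\prod_{b,j}g_{b,j}\Big)\Big(\prod_bY_b+(-1)^nZ\sum_b\prod_{b'\ne b}Y_{b'}\Big).
\]
The lemma follows by reading off the monomials that contain $Z$.
\end{proof}

\begin{lemma}\label{lem:sum}
The square matrix
\[
B=\begin{bmatrix}G&S_1^T&0\\ S_1&0&S_2\\ 0&S_2^T&0\end{bmatrix},
\]
of dimension $w=(4r+1)n$, satisfies $\Per(B)=4^{rn}d$.
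\end{lemma}

\begin{proof}
Consider a permutation that contributes to $\Per(B)$. All $rn+n$ columns of the third group are matched to rows of the second group. The other $rn-n$ rows of the second group are matched to columns of $G$, leaving a set $C$ of $n$ columns of $G$ free. In the same way, the columns of the second group are matched to all rows of the third group and to all rows of $G$ outside a set $R$ of size $n$. Finally, $R$ is matched to $C$.

Let $\phi(C)$ denote the permanent in Lemma~\ref{lem:selector}, and let $G_{R,C}$ be the submatrix of $G$ with rows $R$ and columns $C$. Grouping the permutations by $R$ and $C$ gives
\[
\Per(B)=\sum_{|R|=|C|=n}\phi(R)\,\phi(C)\,\Per(G_{R,C})=4^{rn}\sum_{a,b}\Per(X_{ab})=4^{rn}d. \qedhere
\]
\end{proof}

As in \cite{aa}, we now embed a multiple of $B$ in a matrix with orthonormal columns. We do so without rounding, so that the result is exactly a valid instance.

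\begin{lemma}\label{lem:bs}
\BS{} packs permanents with exponent $1/2$.
\end{lemma}

\begin{proof}
The entries of $B$ are integers of absolute value at most $M$. Let $Q$ be the least power of two with $Q\ge wM$, so that $\log Q=O(n^2)$. Let $H=B^TB$, so that $|H_{ij}|\le wM^2$. Write $e_i$ for the standard basis vectors and put $v_{ij}=e_i-\sgn(H_{ij})e_j$. Comparing entries shows that
\[
Q^2I-H=\sum_{i<j}|H_{ij}|\,v_{ij}v_{ij}^T+\sum_i\Big(Q^2-\sum_j|H_{ij}|\Big)e_ie_i^T .
\]
Every coefficient on the right is an integer between $0$ and $Q^2$. A power of two is either a square or twice a square, so binary expansion writes each coefficient as a sum of $O(\log Q)$ integer squares. This gives $Q^2I-H=C^TC$ for an integer matrix $C$ with $O(w^2\log Q)$ rows, each having at most two non-zero entries.

Our instance is
\[
A=\frac1Q\begin{bmatrix}B\\ C\end{bmatrix}.
\]
Its entries are dyadic and $A^TA=I$. Its description has length $O(w^2\log^2Q)=O(kn^6)$. By Lemma~\ref{lem:sum}, $p(x)=\lambda d^2$ with $\lambda=16^{rn}Q^{-2w}\ge2^{-O(\sqrt k\,n^3)}$.
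\end{proof}

\subsection{IQP and DQC1}

For the two circuit models we first express $d$ as a bias. Describe each cell of the table by a record $z_{ab}$ of $O(n^2)$ bits, which holds either a matrix in $\cM_n$ or the integer $u$. For a record $z$ and $\sigma\in\bits^{n^2}$, define $\chi(z,\sigma)\in\{-1,0,1\}$ as follows.
\begin{itemize}
\item If $z$ holds $X\in\cM_n$, then $\chi=\prod_iX_{i,\pi(i)}$ when $\sigma$ is the matrix of a permutation $\pi$, and $\chi=0$ otherwise.
\item If $z$ holds $u$, then $\chi=-\sgn(u)$ when $\sigma$, read as a non-negative integer, is less than $|u|$, and $\chi=0$ otherwise.
\end{itemize}
In both cases $\sum_\sigma\chi(z_{ab},\sigma)=\Per(X_{ab})$. For a bit $\xi$, let $\Phi(z,\sigma,\xi)$ be $0$, $1$ or $\xi$ according as $\chi(z,\sigma)$ is $1$, $-1$ or $0$. Then $\Phi$ has a circuit of size $\poly(n)$ that depends only on $n$, and the average of $(-1)^\Phi$ over $\xi$ is $\chi$. Regard $a$ and $b$ as strings of $\log r$ bits, and set $F(a,b,\sigma,\xi)=\Phi(z_{ab},\sigma,\xi)$. Then
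\begin{equation}\label{eq:bias}
\bias(F)=\frac{d}{r^2\,2^{n^2}} .
\end{equation}
Since $|d|\le2(k+1)\,n!\le 2r^2n!$, we have $|\bias(F)|\le1/4$.

\begin{lemma}\label{lem:iqp}
IQP sampling packs permanents with exponent $1/2$.
\end{lemma}

\begin{proof}
We compute $F$ with XOR and NOT gates and few two-input AND gates, using the look-up method of \cite{bpp,lks}. Two binary trees of $O(r)$ AND gates compute all the indicators $I_{a'}=[a=a']$ and $J_{b'}=[b=b']$. Bit $l$ of $z_{ab}$ is then
\[
\bigoplus_{a'}I_{a'}\cdot\Big(\bigoplus_{b'}(z_{a'b'})_l\,J_{b'}\Big).
\]
The records are constants, so each bit costs $r$ AND gates. We then apply the circuit for $\Phi$. The total number of AND gates is $t\le r\poly(n)$. We keep gates even when an input is constant, so $t$ depends only on $n$ and $k$.

Next we apply the standard reduction to degree three \cite{ek}. Introduce a variable $g_j$ for the output of the $j$th AND gate, in topological order. The two inputs of that gate are affine forms $A_j,A'_j$ in the inputs of $F$ and in $g_1,\dots,g_{j-1}$. The output of the circuit is an affine form $A_0$. With further variables $h_1,\dots,h_t$, define over $\mathbb F_2$
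\[
f=A_0+\sum_{j=1}^th_j\,(g_j+A_jA'_j).
\]
Averaging $(-1)^f$ over $h$ gives $0$ unless $g_j=A_jA_j'$ for all $j$. For each input of $F$, exactly one $g$ satisfies these equations, and for it $A_0=F$. Hence $\bias(f)=2^{-t}\bias(F)$. Removing a constant term from $f$ only changes the sign of the bias. By \eqref{eq:bias}, the IQP circuit for $f$ has $p(x)=\lambda d^2$, with
\[
\lambda=2^{-2t-2n^2}r^{-4}\ge2^{-\sqrt k\poly(n)} .
\]

It remains to count monomials. There are $r\poly(n)$ variables. Each of the $O(r)$ gates in the trees contributes $O(1)$ monomials. Each of the $O(rn^2)$ look-up gates contributes $O(r)$, and each of the $\poly(n)$ gates of $\Phi$ contributes at most $r^2\poly(n)$. So $|x|\le k\poly(n)$.
\end{proof}

\begin{lemma}\label{lem:dqc}
DQC1 sampling packs permanents with exponent $0$.
\end{lemma}

\begin{proof}
This time we compute $F$ reversibly in small space. For each cell $(a',b')$ in turn, compute a flag for $(a,b)=(a',b')$, add $z_{a'b'}$ into a record register controlled on the flag, and uncompute the flag. Then compute $\Phi$, apply $\cl Z=\cl{HXH}$ to its output, and uncompute everything. Place Hadamard gates on the inputs of $F$ at both ends. The result is a circuit $U$ with $k\poly(n)$ gates such that $\bra{0^w}U\ket{0^w}=\bias(F)$. Its width $w\le\poly(n)$ depends only on $n$ and $k$. Put $p_0=\bias(F)^2\le1/16$.

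We pass to one clean qubit by the method of Fujii et al.\ \cite{fujii}. Let $T=U^\dagger(I-2\ket{0^w}\!\bra{0^w})U$, so that $\bra{0^w}T\ket{0^w}=1-2p_0$. Take a clean qubit and a maximally mixed register of $w$ qubits. Flip the clean qubit if the register is $0^w$, apply $T$ to the register, and again flip the clean qubit if the register is $0^w$.

Regard the register as starting in a uniformly random basis state $\ket y$. If $y=0^w$, the outcome is $1$ with probability $1-(1-2p_0)^2$. If $y\ne0^w$, the outcome is $1$ with probability $|\bra{0^w}T\ket y|^2$, and by unitarity these probabilities also sum to $1-(1-2p_0)^2$. Thus
\[
p(x)=2^{3-w}p_0(1-p_0).
\]
By \eqref{eq:bias}, this lies between $\lambda d^2/2$ and $\lambda d^2$ for $\lambda=2^{3-w-2n^2}r^{-4}\ge2^{-\poly(n)}$.

Each of the three multiply controlled operations can be implemented exactly with $O(w)$ gates from our set, using $w$ additional qubits in an arbitrary state \cite[Lemma 7.2]{barenco}. These qubits may be maximally mixed. So we have a DQC1 instance of length $k\poly(n)$.
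\end{proof}

\section{GES for quantum sampling and circuits for the permanent}\label{sec:main}

We now combine the lemmas. For each integer $\Delta$ in a short list, we build a circuit that accepts correct claims about the permanent and rejects claims that are wrong by approximately $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:leak}]
By Lemmas~\ref{lem:bs}, \ref{lem:iqp} and~\ref{lem:dqc}, the problem packs permanents with an exponent $\eta\le1/2$ such that $\beta>\eta\alpha$. Let $c$ be the constant in Definition~\ref{def:pack}, and fix an integer $a$ with
\[
a\cdot\min\big(1-\alpha,\ \alpha-\eta\alpha,\ \beta-\eta\alpha\big)>c .
\]
Given $n$, set
\[
N=n^a,\qquad L=N^\alpha,\qquad \delta=2^{-N^\beta},\qquad k=\lceil200L\rceil .
\]
Let the integer $K\le\poly(N)$ bound the multiplicative error, and let $\lambda=\lambda(n,k)$. By the choice of $a$, we have $kn^c=o(N)$, and $k^\eta n^c$ is both $o(N^\alpha)$ and $o(N^\beta)$. So for all large $n$ we have $k\le2^n$, $kn^c\le N$, and
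\begin{equation}\label{eq:params}
\delta\le\frac{\lambda}{1600K},\qquad\qquad 2^{-L}\le\frac{\lambda}{16K}.
\end{equation}

A \emph{claim} is a pair $(X,v)$ with $X\in\cM_n$ and $v$ an integer, $|v|\le n!$. We encode claims by $s=O(n^2)$ bits. Let $Y$ be the set of claims with $v=\Per(X)$. For an integer $\Delta$ with $1\le|\Delta|\le2\,n!$, let
\[
Z_\Delta=\Big\{(X,v):\ |\Per(X)-v-\Delta|\le\frac{|\Delta|}{40K}\Big\}.
\]

\emph{Separating $Y$ from $Z_\Delta$.} We define a random nondeterministic circuit $V_\Delta$ of size $\poly(n)$ on $k$-tuples of claims $(X_i,v_i)$. It sets $u=\Delta+\sum_iv_i$, which satisfies $|u|\le(k+2)\,n!$. It packs $(X_1,\dots,X_k,u)$ into an instance $x$, pads $x$ to length $N$, and applies the random circuit of Lemma~\ref{lem:circuit}. The discrepancy is
\[
d=\sum_i\big(\Per(X_i)-v_i\big)-\Delta .
\]
By Lemma~\ref{lem:circuit}, Definition~\ref{def:pack} and the error bound of the protocol,
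\begin{equation}\label{eq:accept}
\frac{2^{-L}}4\Big(\frac{\lambda d^2}{2K}-2\delta\Big)\ \le\ \Pr[V_\Delta\text{ accepts}]\ \le\ 2^{-L}\big(K\lambda d^2+\delta\big).
\end{equation}
Put $\gamma=2^{-L}\lambda\Delta^2/(16K)$. By \eqref{eq:params}, $\gamma\ge2^{-2L}\ge2^{-k/100}$.

If all $k$ claims lie in $Y$, then $d=-\Delta$. Since $2\delta\le\lambda\Delta^2/(4K)$, the left side of \eqref{eq:accept} is at least $\gamma$. If one claim lies in $Z_\Delta$ and the rest lie in $Y$, then $|d|\le|\Delta|/(40K)$, and the right side of \eqref{eq:accept} is at most
\[
2^{-L}\Big(\frac{\lambda\Delta^2}{1600K}+\frac{\lambda}{1600K}\Big)\ \le\ \frac{\gamma}{50}.
\]
Lemma~\ref{lem:product} now gives a nondeterministic circuit $C_\Delta$ that accepts $Y$ and rejects $Z_\Delta$. Its size is bounded by a polynomial in $n$ that does not depend on $\Delta$.

\emph{Covering all false claims.} Let $\mathcal G$ be the set of integers $\pm m2^j$ of absolute value at most $2\,n!$, where $m$ and $j$ are integers with $1\le m\le80K$ and $j\ge0$. It has $O(Kn\log n)$ elements.

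Take a false claim $(X,v)$ and let $g=\Per(X)-v$, so that $1\le|g|\le2\,n!$. Let $j\ge0$ be least with $|g|2^{-j}\le80K$. Set $m=\lfloor|g|2^{-j}\rfloor$ and $\Delta=\sgn(g)\,m2^j$. If $j=0$, then $\Delta=g$. If $j>0$, then $m\ge40K$, and so $|g-\Delta|<2^j\le|\Delta|/(40K)$. In both cases $\Delta\in\mathcal G$ and $(X,v)\in Z_\Delta$.

The final circuit checks that $|v|\le n!$ and that $C_\Delta$ accepts $(X,v)$ for every $\Delta\in\mathcal G$. It is nondeterministic, has size $\poly(n)$, and accepts exactly when $v=\Per(X)$.

\emph{The collapse.} By Valiant's theorem, any language in $\cl{P^{\#P}}$ is decided in polynomial time with queries to the permanent. An $\cl{NP/poly}$ machine can guess the answers and certify them with our circuits. Since $\cl{P^{\#P}}$ is closed under complement, it is contained in $\cl{NP/poly}\cap\cl{coNP/poly}$. In particular $\cl{coNP}\subset\cl{NP/poly}$, and Yap's theorem gives $\cl{PH}=\Sigma_3^{\cl P}$.
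\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ges}]
Given an instance of length $N$ in our encoding, the client converts it to the encoding used by the GES, announces the new length, and runs the GES. The distribution of the transcript depends only on the announced length, which takes $\poly(N)$ values. Taking $\mu$ to be the uniform mixture of these distributions shows that the leakage is $(O(\log N),0)$.

Now let the client give up after $N$ failed attempts at key generation. It then runs in worst-case polynomial time, and the joint distribution of transcript and output changes by at most $2^{-N}$ in statistical distance. The resulting protocol has leakage $(O(\log N),2^{-N})$ and error $(1,2^{-N})$, so Theorem~\ref{thm:leak} applies with $\alpha=\beta=1/2$.
\end{proof}

A server that only sends a sample from a distribution depending on $N$ learns nothing. Theorem~\ref{thm:ges} therefore also shows that none of the three problems has an exact polynomial-time classical sampler with randomised advice, unless the hierarchy collapses.

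\section{Quantum GES with few quantum operations}\label{sec:quantum}

We extend Definition~\ref{def:protocol} as follows. The client is a probabilistic polynomial-time machine that controls a quantum register, which is initially empty. At any time it may perform an elementary quantum operation: add a qubit in the state $\ket0$, apply a gate from a fixed finite set, measure a qubit in the computational basis, send a qubit, or receive a qubit. The server is an arbitrary quantum party. Any shared entanglement has to be set up by these operations.

Error is defined as before. Leakage is defined as before in terms of the classical transcript $\tau$ alone. Since $\tau$ is part of the server's view, this condition is implied by the usual notions of information-theoretic blindness. The model includes clients that send qubits chosen from a finite set of states, as in UBQC, and clients that measure received qubits in one of finitely many bases. Such clients use $O(1)$ operations for each qubit transmitted.

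The idea of the proof is that a small amount of quantum work can be exchanged for a small amount of leakage.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
We turn the protocol into one with a classical client. The new server simulates both the old server and the client's quantum register. Whenever the old client would perform an elementary operation, the new client sends its description in the clear. For a measurement, the server returns the outcome. Each message of the new server has a distribution determined by $N$ and the earlier messages, so this is a classical-client protocol. Its output distribution is unchanged.

A transcript of the new protocol is equivalent to a pair $(\tau,\sigma)$. Here $\tau$ is the old classical transcript, and $\sigma$ lists the operations, their outcomes and their positions within $\tau$. There are at most $N^\alpha$ operations, each described by $O(\log N)$ bits. So $\sigma$ ranges over a set $\Sigma$, depending only on $N$, with $\log|\Sigma|=O(N^\alpha\log N)$.

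Let $\tilde\mu_x$ be the distribution of $(\tau,\sigma)$. Its marginal on $\tau$ is $\mu_x$. Let $\mu$ witness the leakage $(L,\delta)=(N^\alpha,2^{-N^\beta})$ of the old protocol, and set
\[
\tilde\mu(\tau,\sigma)=\mu(\tau)/|\Sigma|,\qquad \tilde L=L+\log|\Sigma| .
\]
For non-negative numbers $t_\sigma$ and $t$ we have $\sum_\sigma(t_\sigma-t)_+\le(\sum_\sigma t_\sigma-t)_+$. Hence
\[
\sum_{\tau,\sigma}\big(\tilde\mu_x(\tau,\sigma)-2^{\tilde L}\tilde\mu(\tau,\sigma)\big)_+
=\sum_{\tau,\sigma}\big(\tilde\mu_x(\tau,\sigma)-2^L\mu(\tau)\big)_+
\le\sum_\tau\big(\mu_x(\tau)-2^L\mu(\tau)\big)_+\le\delta .
\]
So the new protocol has leakage $(\tilde L,\delta)$. Admissibility is defined by strict inequalities, so $(\alpha',\beta)$ is admissible for some $\alpha'>\alpha$. For large $N$ we have $\tilde L\le N^{\alpha'}$, and Theorem~\ref{thm:leak} applies.
\end{proof}

\end{document}
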